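\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\one{\mathbf{1}}
\newcommand\MS{\mathit{MS}}
\newcommand\cP{\mathcal{P}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{T:Polytope}{Theorem \ref{T:Polytope}}
\newtheorem*{T:Homog}{Theorem \ref{T:Homog}}

\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}

\title{What shape is the Kakimizu complex?}
\author{Claude}
\date{Autonomous unpublished manuscript}

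\begin{document}

\begin{abstract}
We classify the minimal genus Seifert surfaces of every hyperbolic knot whose Alexander polynomial has degree twice its genus. They are the lattice points of a convex polytope, and the Kakimizu complex is the standard triangulation of this polytope. In particular, it is a ball. The same holds for any hyperbolic knot whose minimal genus Seifert surfaces admit no annulus of a kind that we call a {\it fold}. Finally, we read the polytope off of a decomposition of one surface under Murasugi sum. This lists all minimal genus Seifert surfaces of any prime alternating link, and of any hyperbolic homogeneous link, starting from its diagram.
\end{abstract}

\maketitle

\section{Introduction}

The simplest orientable surfaces spanning a link $L\subset S^3$ are its minimal genus Seifert surfaces, and there may be many of them. They are organized by the {\it Kakimizu complex} $\MS(L)$, which has a vertex for each isotopy class and a simplex for each collection of classes with disjoint representatives.

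A standard way to build such a surface is Murasugi sum. Gabai proved that this operation preserves minimal genus and incompressibility \cite{gabai}. Ozawa carried the second statement over to unoriented surfaces \cite{ozawa}, and Kindred made it quantitative by means of the {\it essence} of a spanning surface \cite{kindred}. These theorems certify the one surface that a decomposition provides. Here we ask how to find all of the others.

For non-split $L$, the complex $\MS(L)$ is connected \cite{st,kak92} and contractible \cite{ps}. For hyperbolic knots, Agol and Zhang proved that its maximal simplices all have the same dimension \cite{az}. It has been determined for 2-bridge knots \cite{ht}, special arborescent links \cite{sakuma}, prime knots through ten crossings \cite{kobayashi,kak05}, and prime special alternating links \cite{hs,banks}, and its possible shapes are known for hyperbolic knots of genus one \cite{vs}. As far as we know, there has been no general description of its shape, and no classification for general alternating links. Hirasawa and Sakuma showed that Seifert's algorithm, applied to every alternating diagram of a link, can miss some of its minimal genus surfaces \cite{hs}.

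Our main result describes the complex for all {\it fold-free} hyperbolic links (Definition \ref{D:Fold}). These include every hyperbolic knot with $\deg\Delta_K=2g(K)$, and every hyperbolic link with an alternating, positive, or homogeneous diagram. Write $\one=(1,\dots,1)$.

\begin{T:Polytope}
If $L$ is a non-fibered, fold-free hyperbolic link, then there are integers $k\geq1$ and $w_{ij}$ such that $\MS(L)$ is isomorphic to the $(k-1)$-dimensional convex polytope
\[\{x\in\R^k/\R\one:\ x_j-x_i\leq w_{ij}\text{ for all }i,j\},\]
triangulated by the hyperplanes $x_j-x_i\in\Z$. In particular, $\MS(L)$ is a ball.
\end{T:Polytope}

Thus $k-1$ integers form a complete isotopy invariant of a minimal genus Seifert surface for $L$, and they also decide which surfaces can be made disjoint. With its natural piecewise Euclidean metric, $\MS(L)$ is convex, hence CAT(0).

The coordinates have a simple meaning. The link exterior contains $k$ pieces that obstruct fibering, and $x_i$ counts how many times the surface has been pushed across the $i$th piece. For a homogeneous diagram, these pieces are Murasugi summands that one can see in the Seifert graph. We call them {\it rigid} (Definition \ref{D:Rigid}). The remaining summands are Hopf bands, whose Dehn twists determine the inequalities:

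\begin{T:Homog}
Let $S$ be the Seifert surface of a homogeneous diagram of a non-fibered hyperbolic link $L$. Decompose $S$ under Murasugi sum into Hopf bands and $k$ rigid summands, and form the subsurfaces $A_1,\dots,A_k\subset S$ and the product $\psi$ of Dehn twists in \eqref{E:Data}. Then $\MS(L)$ is the polytope given by the inequalities
\[x_j-x_i\leq n\quad\text{whenever $i\neq j$, $j+nk>i$, and $A_i$ overlaps $\psi^n(A_j)$.}\]
\end{T:Homog}

A prime non-split alternating link is either hyperbolic or a $(2,q)$ torus link \cite{menasco}, and the latter has just one minimal genus Seifert surface. So this classifies the minimal genus Seifert surfaces of all such links.

The proofs borrow several ideas. Cutting and pasting in the infinite cyclic cover goes back to \cite{st,kak92}, and ordering surfaces there to \cite{ps}. Our prime slabs are Juh\'asz's horizontally prime sutured manifolds \cite{juhasz}. Agol and Zhang showed that their guts do not depend on the choice of maximal simplex, and observed that neighboring maximal simplices differ by exchanging guts \cite{az}; see also \cite{zhang}. What we add is that, without folds, two competing prime slabs always commute, and that each has a definite position relative to every surface. From there, the route to a polytope follows combinatorial arguments of Felsner--Knauer \cite{fk} and Murota \cite{murota}.

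In \textsection\ref{S:Background}, we fix terminology. In \textsection\ref{S:Guts}, we study the region between two disjoint Seifert surfaces, and in \textsection\ref{S:Commute} we prove that prime regions commute. In \textsection\ref{S:Main}, we prove Theorem \ref{T:Polytope}. In \textsection\ref{S:Murasugi}, we compute the polytope and prove Theorem \ref{T:Homog}. We do not determine the complex for links with folds; see Question \ref{Q:Folds}.

\section{Background}\label{S:Background}

\subsection{Seifert surfaces and folds}

\begin{notation}
Throughout, $L\subset S^3$ is an oriented link with exterior $X$. Seifert surfaces have no closed components, are properly embedded in $X$, and are considered up to ambient isotopy of $X$. We call one {\bf minimal} if its Euler characteristic is as large as possible. Minimal surfaces are incompressible. We write $M(S)$ for $X$ cut along $S$.
\end{notation}

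We will use two facts about $\MS(L)$ for hyperbolic $L$: it is connected \cite{kak92}, and it is finite, because $X$ contains only finitely many essential surfaces of each Euler characteristic \cite{jo}. If $L$ is fibered, then $\MS(L)$ is a point. We also use Waldhausen's results on incompressible surfaces in products \cite{waldhausen} without further comment.

\begin{definition}\label{D:Fold}
A {\bf fold} of a Seifert surface $S$ is a properly embedded annulus in $M(S)$ whose boundary circles lie in the same copy of $S$, where they are essential and not isotopic. Call $L$ {\bf fold-free} if all of its minimal Seifert surfaces are connected and have no folds.
\end{definition}

A link is (rationally) {\bf homologically fibered} \cite{gs} if $\Delta_L$ is nonzero and has breadth $1-\chi(S)$, where $S$ is minimal. In this case every Seifert surface is connected, and every minimal one has a nonsingular Seifert matrix. Hence both inclusions $S\to M(S)$ are rational homology equivalences. Non-split homogeneous links are homologically fibered \cite{cromwell}.

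\begin{prop}\label{P:FoldFree}
Homologically fibered links are fold-free.
\end{prop}

\begin{proof}
Let $S$ be minimal, and let $A\subset M(S)$ be an annulus with essential boundary circles in one copy of $S$. Then $\partial A$ is nullhomologous in $M(S)$, hence in $S$. So $\partial A=\partial Y$ for a subsurface $Y$ of the interior of $S$. The closed surface $A\cup Y$ bounds a region of $M(S)$, and pushing $S$ across this region gives a Seifert surface $(S\setminus Y)\cup A$ of Euler characteristic $\chi(S)-\chi(Y)$. Therefore $\chi(Y)\geq0$. No component of $Y$ is a disk, so $Y$ is an annulus.
\end{proof}

\subsection{Levels and slabs}

Suppose that the minimal Seifert surfaces of $L$ are connected. Let $X_\infty\to X$ be the infinite cyclic cover given by linking number with $L$, and let $t$ be its positive generating deck transformation.

\begin{definition}
A {\bf level} is a lift to $X_\infty$ of a minimal Seifert surface. A level $S$ separates $X_\infty$ into a part below $S$ and a part above, which contains $tS$. Write $S<T$ if the level $T$ is disjoint from $S$ and above it. If $S<T\leq tS$, then the region $[S,T]$ between them is a {\bf slab}, with {\bf bottom} $S$ and {\bf top} $T$. The annuli in which it meets $\partial X_\infty$ are its {\bf sutures}.
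\end{definition}

The interior of a slab embeds in $X$, and $[S,tS]$ is a copy of $M(S)$.

\begin{definition}
A {\bf horizontal surface} in $[S,T]$ is a level $\Sigma$ with $S<\Sigma<T$. Equivalently, it is a connected surface with $\chi(\Sigma)=\chi(S)$ which separates the top from the bottom and meets each suture in a core circle. A slab is {\bf trivial} if it is a product $S\times[0,1]$. It is {\bf prime} if it is nontrivial and each of its horizontal surfaces cuts off a trivial slab.
\end{definition}

By Haken finiteness, every nontrivial slab can be cut into prime slabs by disjoint horizontal surfaces.

\subsection{Alcoved polytopes}

The hyperplanes $x_j-x_i\in\Z$ triangulate $\R^k/\R\one$. The vertices are the images of $\Z^k$, and the simplices are the images of the chains
\begin{equation}\label{E:Chain}
x^0<x^1<\dots<x^m<x^0+\one
\end{equation}
in the coordinatewise order on $\Z^k$. The top-dimensional simplices are called {\bf alcoves} \cite{lp}. Given $w_{ij}\in\Z\cup\{\infty\}$, the inequalities $x_j-x_i\leq w_{ij}$ define a convex subcomplex $\cP(w)$. If it contains an alcove, then it is a union of alcoves, and one can pass between any two of them by crossing codimension one faces within $\cP(w)$.

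\section{Windows and guts}\label{S:Guts}

\begin{convention}
Throughout \textsection\textsection\ref{S:Guts}--\ref{S:Main}, $L$ is hyperbolic, fold-free, and not fibered. Each statement about slabs also holds with top and bottom interchanged.
\end{convention}

\subsection{Annuli}

\begin{lemma}\label{L:Annulus}
Let $A$ be a properly embedded annulus in a slab $N$, bounded by two essential circles in its bottom $S$. Then $\partial A$ bounds an annulus $Y\subset S$, and $A\cup Y$ bounds a solid torus in $N$.
\end{lemma}

\begin{proof}
Since $A$ is not a fold, $Y$ exists. Push the torus $A\cup Y$ into the interior of $N$ and view it in $X$. It misses a Seifert surface, so it is not boundary-parallel, and hence it is compressible. It contains a circle that is essential in $X$, so it does not lie in a ball. Therefore it bounds a solid torus. This solid torus misses the top and bottom of $N$, because these are connected and meet $\partial X$.
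\end{proof}

Call such a solid torus {\bf singular} if the circles of $\partial A$ wind around it at least twice. Otherwise, $A$ is parallel through it to $Y$.

\begin{lemma}\label{L:Singular}
$X$ does not contain two disjoint solid tori, joined by an annulus whose boundary circles are essential in $X$ and wind at least twice around the respective solid tori.
\end{lemma}

\begin{proof}
A neighborhood $\Omega$ of the union would be Seifert fibered over a disk with two singular fibers. The torus $\partial\Omega$ is incompressible in $\Omega$. It is not boundary-parallel, as $X$ is not Seifert fibered. So it compresses to the outside. The outside contains $\partial X$, so it is not a solid torus, and $\Omega$ must lie in a ball. Yet $\Omega$ contains an essential circle.
\end{proof}

\subsection{Guts}

\begin{definition}
A {\bf window} in a slab $N=[S,T]$ is a product $Y\times[0,1]\subset N$ that meets $S$ in $Y\times0$, meets $T$ in $Y\times1$, and meets the sutures in $(Y\cap\partial S)\times[0,1]$. Here $Y\subset S$ is a subsurface whose frontier consists of essential circles. The frontier of a window consists of {\bf product annuli}, that is, incompressible annuli running from bottom to top.

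The (closed) complement $G$ of a window is {\bf reduced} if it misses the sutures, no component of $G$ is a product, and every product annulus in $G$ is parallel to one in its frontier.
\end{definition}

By the theory of the characteristic submanifold \cite{js,johannson}, $N$ has a window with reduced complement $G$. This $G$ is unique up to isotopy of $N$, and it can be isotoped into the complement of any window.\footnote{The point to check is that a solid torus $C$ in the characteristic submanifold of $(N,S\cup T)$ contains no product annuli that cross. If $C$ met $S$ in two annuli, then by Lemma \ref{L:Annulus} some frontier annulus of $C$ would cut off a solid torus outside $C$, which by maximality $C$ would absorb. So $C$ meets each of $S$ and $T$ in at most one annulus, and its product annuli are parallel to its frontier.} We call $G$ the {\bf guts} of $N$, and we call $G\cap S$ and $G\cap T$ its bottom and top {\bf supports}. Note that $G$ may be a solid torus, and that $G$ is empty exactly when $N$ is trivial.

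\begin{lemma}\label{L:Window}
Any horizontal surface $\Sigma$ can be isotoped to meet a given window $Y\times[0,1]$ in $Y\times\frac12$.
\end{lemma}

\begin{proof}
Minimize the intersection of $\Sigma$ with the frontier of the window. Then $\Sigma$ meets each frontier annulus in an odd number of core circles. Suppose that one annulus contains three consecutive circles. The two subannuli between them lie on opposite sides of $\Sigma$, and each cuts off a solid torus by Lemma \ref{L:Annulus}. Both solid tori are singular, or else pushing $\Sigma$ across one of them would remove intersections. This contradicts Lemma \ref{L:Singular}.

So $\Sigma$ meets the window in an incompressible surface with one boundary circle on each annulus of $\partial Y\times[0,1]$. Such a surface is isotopic to $Y\times\frac12$.
\end{proof}

The next lemma is what lets us keep track of individual slabs.

\begin{lemma}\label{L:Marker}
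The guts of a nontrivial slab $N=[S,T]$ cannot be isotoped in $X_\infty$ to lie above $T$.
\end{lemma}

\begin{proof}
Suppose otherwise, let $G_0$ be a component of the guts, and write $H=\pi_1(G_0)$. In the Bass--Serre tree for the splitting of $X_\infty$ along $S\cup T$, the group $H$ fixes two distinct vertices, one of which corresponds to $N$. So it fixes an edge at that vertex. Thus $H$ is conjugate in $\pi_1(N)$ into $\pi_1(S)$ or $\pi_1(T)$. The cases are symmetric, so assume that $H\subset\pi_1(T)$.

Now let $\mathcal T$ be the tree for the splitting of $N$ along the frontier of the guts, and let $\mathcal T'$ be the tree for the induced splitting of $T$. Each frontier annulus has just one boundary circle on $T$, so the natural map $\mathcal T'\to\mathcal T$ is locally injective, hence an embedding. The group $H$ preserves $\mathcal T'$, and it is the stabilizer of a vertex $v\in\mathcal T$. If $v\in\mathcal T'$, then $H$ is carried by a component of $G_0\cap T$. If not, then $H$ fixes the first edge from $v$ toward $\mathcal T'$, so it is carried by a frontier annulus, and again by a component of $G_0\cap T$. Call this component $T_0$. By \cite[Theorem 10.2]{hempel}, $G_0\cong T_0\times[0,1]$ with $T_0=T_0\times1$.

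If $G_0\cap T$ had another component, then an annulus $A\subset G_0$ would join an essential circle in that component to one in $T_0$. Lemma \ref{L:Annulus} would give an annulus $Y\subset T$ and a solid torus bounded by $A\cup Y$. Some frontier annulus of $G_0$ would start on $Y$. It avoids $A$, so it could not leave the solid torus to reach $S$. Hence $G_0\cap T=T_0$. But then $G_0$ is a product, and the guts are not reduced.
\end{proof}

\section{Prime slabs commute}\label{S:Commute}

Let $\Sigma_1$ and $\Sigma_2$ be horizontal surfaces in a slab $M$ with bottom $S$. Isotope them in $M$ so that they are transverse, have disjoint boundaries, and meet in as few circles as possible. These circles are then essential. They cut the two surfaces into {\bf patches}, none of which is a disk. We call a patch {\bf annular} if it is an annulus bounded by two circles of $\Sigma_1\cap\Sigma_2$. A {\bf lens} is a solid torus bounded by one annular patch from each surface, with interior disjoint from both surfaces.

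Write $W_i=[S,\Sigma_i]$. The {\bf lower envelope} $\Lambda_-$ is the frontier of $W_1\cap W_2$, and the {\bf upper envelope} $\Lambda_+$ is the frontier of $W_1\cup W_2$. Each patch belongs to exactly one envelope, and each circle of $\Sigma_1\cap\Sigma_2$ lies on both. The difficulty in this section is to show that the envelopes have no closed components.

\begin{lemma}\label{L:Lens}
Distinct lenses cannot have circles that are isotopic in $\Sigma_1$ or in $\Sigma_2$. Every annular patch lies on a lens.
\end{lemma}

\begin{proof}
By minimality, every lens is singular. If two lenses had circles that are isotopic in $\Sigma_i$, we could shrink them slightly and join them by an annulus running along $\Sigma_i$, contrary to Lemma \ref{L:Singular}.

Let $A$ be an annular patch, say in $\Sigma_2$. By Lemma \ref{L:Annulus}, $A$ and an annulus $Y\subset\Sigma_1$ bound a solid torus $Z$ on one side of $\Sigma_1$. The patches of $\Sigma_2$ in $Z$ are $\pi_1$-injective, so they are annuli with boundary in $Y$. An innermost one, $A_0$, cuts off a lens $Z_0$. By the first paragraph, there is only one innermost patch, so the patches in $Z$ are nested.

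Suppose that $A_0\neq A$. The region between $A_0$ and the next patch lies on the opposite side of $\Sigma_2$ from $Z_0$, and it meets $\Sigma_1$ in two annular patches. Let $Y'$ be one of them. Repeating the argument with $Y'$ in place of $A$ gives a lens on that opposite side of $\Sigma_2$, whose circles are isotopic in $\Sigma_2$ to those of $\partial Y'$. One circle of $\partial Y'$ lies on $Z_0$. This contradicts the first paragraph. Hence $Z=Z_0$.
\end{proof}

\begin{prop}\label{P:Envelope}
Both envelopes are horizontal surfaces.
\end{prop}

\begin{proof}
Each envelope meets each suture in one core circle, so its components with boundary form a Seifert surface, of Euler characteristic at most $\chi(S)$. Its closed components have $\chi\leq0$. Since $\chi(\Lambda_-)+\chi(\Lambda_+)=2\chi(S)$, each envelope consists of a horizontal surface and perhaps some tori made of annular patches.

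Suppose that $\Lambda_-$ contains a torus; the case of $\Lambda_+$ is symmetric. By Lemma \ref{L:Lens}, adjacent patches of this torus lie on the same lens, so the torus is the boundary of a lens $Z$. Let $c$ and $c'$ be its two circles.

We claim that $c$ or $c'$ lies on an annular patch of $\Lambda_+$. This is clear if either lies on a torus of $\Lambda_+$. Otherwise both lie on the horizontal component $\Lambda$ of $\Lambda_+$, and a patch of $Z$ is an annulus below $\Lambda$ with boundary $c\cup c'$. By Lemma \ref{L:Annulus}, $c\cup c'$ bounds an annulus in $\Lambda$, which is a union of annular patches. This proves the claim.

That patch lies on a lens. The lens is not $Z$, because both patches of $Z$ belong to $\Lambda_-$. Yet it shares a circle with $Z$, contrary to Lemma \ref{L:Lens}.
\end{proof}

\begin{theorem}\label{T:Square}
Suppose that $W_1$ and $W_2$ are prime, with guts $G_1$ and $G_2$. Then either $\Sigma_1$ and $\Sigma_2$ are isotopic in $M$, or there is a horizontal surface $\Sigma$ above both such that:
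\begin{enumerate}
\item $[\Sigma_2,\Sigma]$ and $[\Sigma_1,\Sigma]$ are prime, with guts isotopic in $X_\infty$ to $G_1$ and $G_2$, respectively; and
\item in $\Sigma_1$, the top support of $[S,\Sigma_1]$ can be isotoped off the bottom support of $[\Sigma_1,\Sigma]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Pushed slightly down, $\Lambda_-$ is horizontal in both $W_1$ and $W_2$. If the slab below it is nontrivial, then by primeness it is parallel to both $\Sigma_1$ and $\Sigma_2$, and we are done. So assume that $W_1\cap W_2$ is a product. Let $\Sigma$ be $\Lambda_+$ pushed slightly up, and write
\[P=\overline{W_1\setminus W_2},\qquad Y=\Sigma_1\cap W_2,\qquad Y'=\overline{\Sigma_2\setminus W_1}.\]
Up to absorbing collars into $P$, the slab $W_1$ is the union of $P$ and a window $Y\times[0,1]$, while $N'=[\Sigma_2,\Sigma]$ is the union of $P$ and a window $Y'\times[0,1]$. Also $\chi(Y)=\chi(Y')$, because $\chi(\Lambda_-)=\chi(\Sigma_2)$.

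Isotope $G_1$ into $P$. It is then the complement of a window in $N'$, and it is reduced, so it is the guts of $N'$. In particular, $N'$ is nontrivial.

To see that $N'$ is prime, let $\Sigma'$ be horizontal in $N'$. By Lemma \ref{L:Window}, we may assume that it meets the window in $Y'\times\frac12$. Replacing this part with $Y\times\frac12$ gives a surface $\Sigma^\circ\subset W_1$ of the same Euler characteristic. As in Proposition \ref{P:Envelope}, any closed component of $\Sigma^\circ$ is a torus, made of annuli in $P$ and annular patches in $Y$. Each such patch lies on a lens. The other patch of that lens has the same boundary, and it belongs to $Y'$ because $\Lambda_-$ is connected. So a closed component of $\Sigma^\circ$ would give one of $\Sigma'$. Therefore $\Sigma^\circ$ is horizontal, and it cuts off a product from $W_1$. The frontier annuli of $P$ can be made vertical in this product, so the part of $P$ on that side is a product. Hence $\Sigma'$ cuts off a product from $N'$.

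The same reasoning applies to $[\Sigma_1,\Sigma]$, proving (1). The two supports in (2) can be isotoped into $\overline{\Sigma_1\setminus W_2}$ and $\Sigma_1\cap W_2$, which have disjoint interiors.
\end{proof}

\section{The Kakimizu complex is a polytope}\label{S:Main}

\subsection{A labeled graph}

\begin{definition}
Let $\cH$ be the following directed graph. Its vertices are the levels, up to lifts of isotopies of $X$. Each prime slab $[S,T]$ gives an edge from $S$ to $T$, whose {\bf label} is the isotopy class in $X_\infty$ of its guts. A {\bf path} always follows the directions of the edges.
\end{definition}

The vertices of $\MS(L)$ are the $t$-orbits of vertices of $\cH$. Every slab gives a path from its bottom to its top, which is empty if the slab is trivial. Since $\MS(L)$ is connected, so is $\cH$.

\begin{lemma}\label{L:Graph}
The graph $\cH$ has the following properties, as does its reverse.
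\begin{enumerate}
\item No label occurs twice on a path.
\item Two edges that leave one vertex and have the same label end at the same vertex. If they have distinct labels $g$ and $h$, then their ends are joined to a common vertex by edges labeled $h$ and $g$, respectively.
\item If two paths leave one vertex, with label sets $A$ and $B$, then their ends are joined to a common vertex by paths with label sets $B\setminus A$ and $A\setminus B$, respectively.
\item Two paths with the same start and the same end have the same label set.
\end{enumerate}
\end{lemma}

\begin{proof}
Any path can be realized by stacking slabs, each on top of the last. So (1) follows from Lemma \ref{L:Marker}.

For (2), realize both edges by slabs with the same bottom $S$, and apply Theorem \ref{T:Square} in $[S,tS]$. (If a top equals $tS$, first push it down slightly.) In the first alternative of that theorem, the ends and labels agree. In the second, both labels occur on one path, so they differ by (1).

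Statement (3) follows by induction from (1) and (2), filling in a grid one square at a time.

For (4), suppose that the two paths end at $v$. By (3), there is a path leaving $v$ with label set $B\setminus A$. Appending it to the path with label set $B$ contradicts (1), unless $B\subset A$. Likewise $A\subset B$.
\end{proof}

\subsection{Coordinates}

Fix levels $S_0<S_1<\dots<S_k=tS_0$ that cut $[S_0,tS_0]$ into prime slabs. Extend them by $S_{j+k}=tS_j$, and let $g_j$ be the label of $[S_{j-1},S_j]$. These labels are distinct, and $g_{j+k}=tg_j$.

If there is an edge from $u$ to $v$, then there is a path from $v$ to $tu$. Since $\cH$ is connected, it follows that every vertex $v$, and every edge, lies on a path from $t^{-n}S_0$ to $t^nS_0$ for all large $n$. By Lemma \ref{L:Graph}(4), every label is therefore some $g_j$. Let $I(v)$ consist of the $g_j$ with $j\leq-nk$, together with the labels on a path from $t^{-n}S_0$ to $v$. This set does not depend on $n$ or on the path.

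There is a path from $v$ to $tv$, so $I(v)\subset I(tv)=tI(v)$. Hence there is a unique $x(v)\in\Z^k$ with
\[I(v)=\{g_{i+nk}:\ 1\leq i\leq k,\ n<x_i(v)\},\]
and $x(tv)=x(v)+\one$. Let $\cD\subset\Z^k$ be the image of $x$.

\begin{prop}\label{P:Lattice}
The map $x$ is injective, and there is a path from $u$ to $v$ if and only if $x(u)\leq x(v)$. There are integers $w_{ij}$ such that
\[\cD=\{x\in\Z^k:\ x_j-x_i\leq w_{ij}\text{ for all }i,j\}.\]
\end{prop}

\begin{proof}
Apply Lemma \ref{L:Graph}(3) to paths from $t^{-n}S_0$ to $u$ and to $v$. This gives a vertex $z$ with $I(z)=I(u)\cup I(v)$, and paths to $z$ from $u$ and $v$ with label sets $I(v)\setminus I(u)$ and $I(u)\setminus I(v)$. If $I(u)\subset I(v)$, then $z=v$ and there is a path from $u$ to $v$. If $I(u)=I(v)$, then $u=z=v$. Conversely, $I$ increases along paths.

The vertex $z$ also shows that $\cD$ is closed under coordinatewise maximum. The same argument in the reversed graph shows that it is closed under coordinatewise minimum.

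Since $\MS(L)$ is finite, we may put $w_{ij}=\max_{d\in\cD}(d_j-d_i)$. Suppose that $x\in\Z^k$ satisfies the inequalities. As $\cD$ is invariant under adding $\pm\one$, we can choose $d^{ij}\in\cD$ with $d^{ij}_i=x_i$ and $d^{ij}_j=x_i+w_{ij}\geq x_j$. Then $e^j=\min_id^{ij}$ lies in $\cD$ and satisfies $e^j\leq x$ and $e^j_j=x_j$. Thus $x=\max_je^j\in\cD$.
\end{proof}

\subsection{Simplices}

It remains to realize paths by surfaces that are simultaneously disjoint in $X$.

\begin{lemma}\label{L:Exchange}
Let $T_0<T_1<T_2\leq tT_0$ bound prime slabs labeled $h$ and $g$, in this order. Suppose that $g$ also labels an edge leaving $T_0$. Then some horizontal surface cuts $[T_0,T_2]$ into prime slabs labeled $g$ and $h$, in this order. Moreover, the supports of the two original slabs in $T_1$ can be isotoped to be disjoint.
\end{lemma}

\begin{proof}
We may assume that $T_2<tT_0$. Realize the edge by a slab $[T_0,\Sigma']$ in $[T_0,tT_0]$, and apply Theorem \ref{T:Square} to $T_1$ and $\Sigma'$, moving only $\Sigma'$. Since $g\neq h$, we obtain $\Sigma$ above both, with $[T_1,\Sigma]$ labeled $g$ and $[\Sigma',\Sigma]$ labeled $h$.

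Now $\Sigma$ and $T_2$ are horizontal in $[T_1,tT_0]$, where they cut off prime slabs with the same label. By Theorem \ref{T:Square} and Lemma \ref{L:Graph}(1), an isotopy of this slab, fixing its top and bottom, carries $\Sigma$ to $T_2$. Extended by the identity on $[T_0,T_1]$, it carries $\Sigma'$ to the surface we want. The last claim follows from Theorem \ref{T:Square}(2).
\end{proof}

\begin{theorem}\label{T:Polytope}
If $L$ is a non-fibered, fold-free hyperbolic link, then $x$ induces an isomorphism from $\MS(L)$ to $\cP(w)$, which is a convex polytope of dimension $k-1$. In particular, $\MS(L)$ is a ball.
\end{theorem}

\begin{proof}
By Proposition \ref{P:Lattice}, $x$ induces a bijection on vertices. Disjoint, pairwise non-isotopic minimal Seifert surfaces lift to levels $T_0<\dots<T_m<tT_0$ with nontrivial slabs between them, so their coordinates form a chain \eqref{E:Chain}.

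Conversely, by Proposition \ref{P:Lattice}, any chain \eqref{E:Chain} in $\cD$ lies on a path from some level $T_0$ to $tT_0$. We realize this path by disjoint levels in $[T_0,tT_0]$, one edge at a time. Suppose that we have reached $T_m$, and that the next edge has label $g$. Cut $[T_m,tT_0]$ into prime slabs along levels $T_{m+1}<\dots<T_k=tT_0$. By Lemma \ref{L:Graph}(4), one of these slabs, $[T_{j-1},T_j]$, has label $g$. If $j>m+1$, then repeated use of Lemma \ref{L:Graph}(2) shows that $g$ labels an edge leaving $T_{j-2}$, and Lemma \ref{L:Exchange} lets us decrease $j$ by one. So we may assume that $j=m+1$. Then $T_{m+1}$ is the next vertex of the path, by Lemma \ref{L:Graph}(2).

Thus $\MS(L)\cong\cP(w)$. This complex is bounded, and it contains the alcove spanned by $S_1,\dots,S_k$.
\end{proof}

\begin{cor}
The edge distance in $\MS(L)$ between the surfaces with coordinates $x$ and $y$ is $\max_i(y_i-x_i)-\min_i(y_i-x_i)$.
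\end{cor}

\begin{proof}
Moving $y$ along one edge changes this quantity by at most $1$. Conversely, normalize so that $\min_i(y_i-x_i)=0$. The points $\min(x+n\one,y)\in\cD$, for $n=0,1,\dots$, give an edge path of the stated length.
\end{proof}

\section{Murasugi sums, and the Seifert surfaces of an alternating link}\label{S:Murasugi}

\begin{convention}
Throughout \textsection\ref{S:Murasugi}, $L$ is hyperbolic, homologically fibered, and not fibered. By Proposition \ref{P:FoldFree}, the preceding sections apply.
\end{convention}

\subsection{Finding the inequalities}

Write $X^+_S$ for the part of $X_\infty$ above a level $S$. It is a union of copies of $M(S)$, so $H_*(X_S^+,S;\Q)=0$. For a slab $N=[S,T]$ with guts $G$, excision now gives
\[H_*(G,G\cap S;\Q)=H_*(N,S;\Q)=0,\]
and likewise for $T$. So each component of $G$ meets $S$ and $T$ in connected surfaces with equal Euler characteristics and matching boundaries. Hence the product structure on the complement of $G$ extends to a homeomorphism $S\to T$. We call any such extension a {\bf marking} of $N$.

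Choose a marking $\mu_j$ of each prime slab $[S_{j-1},S_j]$, for $1\leq j\leq k$. Let $A_j\subset S_0$ be the image of its bottom support under $(\mu_{j-1}\cdots\mu_1)^{-1}$, and put
\[\psi=(\mu_k\cdots\mu_1)^{-1}\circ t:S_0\to S_0.\]
Say that two subsurfaces {\bf overlap} if they cannot be isotoped to be disjoint. For $i\neq j$, let $n_{ij}$ be the least integer $n$ with $j+nk>i$ such that $A_i$ overlaps $\psi^n(A_j)$, or $\infty$ if there is none. Put $n_{ii}=0$.

\begin{theorem}\label{T:Overlap}
$\MS(L)\cong\cP(n)$, where $n=(n_{ij})$.
\end{theorem}

\begin{proof}
Extend the markings periodically. They identify every $S_j$ with $S_0$, so that both supports of the slab labeled $g_{j+nk}$ become $\psi^n(A_j)$. Call this subsurface the support of that label.

An alcove amounts to a $t$-periodic ordering of the labels, namely the order in which they are added along its chain. Crossing a face of the alcove swaps a consecutive pair $g_i,g_{j+nk}$, together with its translates, and this face lies in the hyperplane $x_j-x_i=n$. The alcoves of $\cP(n)$ are those in which every pair of labels with overlapping supports remains in its original order.

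Say that an alcove is {\it realized} if it comes from a periodic sequence of marked prime slabs in which each label has its original support. The initial alcove is realized. Suppose that two consecutive slabs in a realized alcove have disjoint supports. Their union consists of a window and the two guts, side by side. Replace the level between them with one that passes under the lower guts and over the upper guts, and do this periodically. Use the old markings on the two supports and the product structure elsewhere. The new slabs are homeomorphic to the old ones, and neither the supports nor the composite marking have changed. So the neighboring alcove is realized.

A face between two alcoves of $\cP(n)$ never swaps an overlapping pair. Hence every alcove of $\cP(n)$ is realized, and $\cP(n)\subset\cP(w)$. On the other hand, a face in the boundary of $\cP(n)$ lies in some hyperplane $x_j-x_i=n_{ij}$, so it swaps an overlapping pair. By Proposition \ref{P:Lattice} and Lemma \ref{L:Exchange}, the alcove beyond it does not lie in $\cP(w)$. Since $\cP(w)$ is convex, $\cP(w)=\cP(n)$.
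\end{proof}

The proof also constructs the surface at each lattice point, by pushing $S_0$ across one piece of guts at a time. Only finitely many iterates of $\psi$ are needed: once the inequalities found so far define a bounded polytope, those with large $n$ are redundant.

\subsection{Murasugi sums}

\begin{lemma}\label{L:Stack}
Let a minimal Seifert surface $S$ be an iterated Murasugi sum of subsurfaces $F_1,\dots,F_m$, numbered so that, in each sum, the summands on the positive side of the plumbing disk come first. Then $[S,tS]$ is a stack of slabs $N_1,\dots,N_m$, where $N_r$ is obtained from $S\times[0,1]$ by replacing $F_r\times[0,1]$ with $M(F_r)$.
\end{lemma}

\begin{proof}
This is standard; compare \cite{gabai,sakuma}. Suppose that $m=2$. Let $U\subset S$ be the plumbing disk, and let $V$ be the complementary disk in the plumbing sphere. Consider the surface $(S\setminus U)\cup V$, with $F_1\setminus U$ pushed to the negative side of $S$ and $F_2\setminus U$ to the positive side. It is horizontal in $M(S)$. Below it lie $M(F_1)$ and $(F_2\setminus U)\times[0,1]$, and above it lie $M(F_2)$ and $(F_1\setminus U)\times[0,1]$. For $m>2$, repeat this inside each $M(F_r)$ that decomposes further, extending the new horizontal surfaces across the product regions.
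\end{proof}

\subsection{Homogeneous diagrams}

Let $S$ come from Seifert's algorithm on a homogeneous diagram. Then $S$ is an iterated Murasugi sum, whose summands correspond to the 2-connected components of the Seifert graph \cite{cromwell}. Each summand is the orientable checkerboard surface of a special alternating diagram, whose Tait graph $\Gamma$ is a bipartite plane graph.

Suppose that $\Gamma=\Gamma_1\cup\Gamma_2$, where $\Gamma_1\cap\Gamma_2$ is a single edge $e$ with its endpoints, and where $\Gamma_1\setminus e$ and $\Gamma_2\setminus e$ are nonempty and lie on opposite sides of a circle through $e$ and a face. Then the checkerboard surface is a Murasugi sum of those for $\Gamma_1$ and $\Gamma_2$. (This is a diagrammatic plumbing in the sense of \cite[\textsection5]{kindred}.) Split in this way for as long as possible. Each remaining graph is either a 2-cycle, which gives a Hopf band, or is of the following kind.

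\begin{definition}\label{D:Rigid}
The orientable checkerboard surface of a special alternating diagram is {\bf rigid} if its Tait graph is simple and 2-connected, has at least three vertices, and is not disconnected by deleting any two adjacent vertices.
\end{definition}

We quote two facts about a rigid surface $F$. First, it is not a fiber, because its reduced graph is not a tree \cite[Chapter 1 and Theorem 5.11]{fkp}. Second, it is the only minimal Seifert surface for $\partial F$, up to isotopy. This is a case of the description of the Kakimizu complexes of prime special alternating links in \cite{hs,banks}: the graph of flypes that defines the complex there is empty. We need one more fact, which we prove by the method of normal squares from \cite{lackenby}.

\begin{lemma}\label{L:Rigid}
If $F$ is rigid, then every product annulus in $M(F)$ is parallel to a suture.
\end{lemma}

\begin{proof}
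Let $\Gamma$ be the Tait graph. The other checkerboard surface cuts $M(F)$ into an upper and a lower polyhedron. Each has a black face for each vertex of $\Gamma$, a white face for each face $f$ of $\Gamma$, and a truncated ideal vertex for each edge of $\Gamma$. The black faces of adjacent vertices lie on opposite sides of $F$. Orient each cycle $\partial f$ as the boundary of $f$. The white faces are glued by a rotation through one notch, in the same direction for all $f$. So, for a suitable orientation of the plane, an arc in $f$ that joins the black faces $u,v$ in the upper polyhedron joins their successors $u',v'$ on $\partial f$ in the lower one.

Isotope a product annulus $Z$ to meet the edges, and then the white faces, minimally. Then $Z$ meets the white faces only in arcs, and no arc in a black face has both ends on one edge. Since $\Gamma$ is 2-connected, a black face and a white face share at most one edge. It follows that no white arc cuts off a disk from $Z$. So the white arcs cut $Z$ into squares. Each square passes through two distinct white faces, and through two black faces whose vertices have opposite colors in the bipartition of $\Gamma$.

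Suppose that a white arc in $f$ joins vertices $u,v$, as seen from above, that are not adjacent on $\partial f$. Then $u,u',v,v'$ are distinct and occur in this cyclic order. The two squares that contain this arc give paths outside $f$ from $u$ to $v$ and from $u'$ to $v'$. These paths must cross, so they run through the same face $g$. In particular, $u'$ and $v'$ are not adjacent on $\partial g$. The same reasoning shows that the next upper square joins the predecessors $u'',v''$ of $u',v'$ on $\partial g$, and returns through $f$.

The common vertices of $f$ and $g$ occur in opposite cyclic orders on $\partial f$ and $\partial g$. So $u,u',u''$ are consecutive common vertices, as are $v,v',v''$. Now $u''$ has the same color as $u$, so $u''\neq v$, and similarly $v''\neq u$. Thus $u,u'',v,v''$ are distinct and occur in this cyclic order on $\partial f$. But then two arcs of $Z\cap f$ cross, which is impossible.

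Therefore, the two vertices of each square are adjacent on both of its white faces. As $\Gamma$ is simple, the square encircles a single ideal vertex. Hence $Z$ is parallel to a suture.
\end{proof}

Now write $S$ as an iterated Murasugi sum of Hopf bands and rigid summands $F_1,\dots,F_m$, numbered as in Lemma \ref{L:Stack}. If $F_r$ is a Hopf band, let $\tau_r:S\to S$ be its monodromy, a Dehn twist about its core. Otherwise let $\tau_r$ be the identity. Let $F_{r_1},\dots,F_{r_k}$ be the rigid summands, in order, and put
\begin{equation}\label{E:Data}
A_i=(\tau_{r_i-1}\cdots\tau_1)^{-1}(F_{r_i}),\qquad\psi=(\tau_m\cdots\tau_1)^{-1}.
\end{equation}

\begin{theorem}\label{T:Homog}
With this notation, $\MS(L)$ is isomorphic to the $(k-1)$-dimensional polytope in $\R^k/\R\one$ given by the inequalities $x_j-x_i\leq n$, taken over all $i\neq j$ and all $n$ such that $j+nk>i$ and $A_i$ overlaps $\psi^n(A_j)$.
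\end{theorem}

\begin{proof}
Consider the slabs $N_r$ from Lemma \ref{L:Stack}. If $F_r$ is a Hopf band, then $N_r$ is trivial, with marking $\tau_r$.

Suppose that $F_r$ is rigid. Since $M(F_r)$ is not a product, Lemma \ref{L:Rigid} shows that it is the guts of $N_r$, up to a collar of its sutures. So both supports equal $F_r$, and the identity is a marking. By Lemma \ref{L:Window}, a horizontal surface in $N_r$ can be isotoped to meet $M(F_r)$ in a minimal Seifert surface for $\partial F_r$. This surface is isotopic to $F_r$ and disjoint from it, so it is parallel to it. Hence $N_r$ is prime.

Absorb each trivial slab into a neighboring prime one, and apply Theorem \ref{T:Overlap}.
\end{proof}

The answer is especially simple when the Seifert graph has no 2-cycles, which is the case in which Kindred's estimate \cite{kindred} gives essence greater than two. Then there are no Hopf bands, so $\psi$ is the identity.

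\begin{cor}
If the Seifert graph has no 2-cycles, then $\MS(L)$ is the polytope given by $0\leq x_i-x_j\leq1$, taken over all $i<j$ for which $F_i$ and $F_j$ overlap.
\end{cor}

When these overlaps form a tree, the polytope is a cube, as in \cite{ht,sakuma}. Hopf bands stretch the polytope:

\begin{example}
Plumb a linear chain of unknotted annuli with cores $a,h_1,\dots,h_\ell,b$, stacked in this order. Let the $\ell$ middle annuli be Hopf bands, and give each end annulus at least two full twists. Then $k=2$, and $A_1$ and $A_2$ are neighborhoods of $a$ and $\psi(b)$. The curve $\psi(b)$ has algebraic intersection $\pm1$ with $a$, so $n_{12}=0$. For $1\leq p\leq\ell$, the curve $\psi^p(a)$ lies in a neighborhood of $a\cup h_1\cup\dots\cup h_p$, and its homology class involves $h_p$ with coefficient $\pm1$. So it first overlaps $b$ when $p=\ell$, which gives $n_{21}=\ell+1$. Thus $\MS(L)$ is a path with $\ell+2$ vertices, in agreement with \cite{ht}.
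\end{example}

We end with two questions.

\begin{question}
Does every full-dimensional bounded polytope $\cP(w)$ occur as the Kakimizu complex of a hyperbolic knot? Which ones occur for alternating knots?
\end{question}

\begin{question}\label{Q:Folds}
What shape is $\MS(L)$ when there are folds? A solid torus with six longitudinal sutures contains three horizontal surfaces, other than its top and bottom, no two of which can be made disjoint. So we expect that $\MS(L)$ can then fail to be a manifold, although we have not verified this for any hyperbolic knot.
\end{question}

\begin{thebibliography}{99}

\bibitem{az} I. Agol, Y. Zhang, {\it Guts in sutured decompositions and the Thurston norm}, arXiv:2203.12095.

\bibitem{banks} J. E. Banks, {\it Minimal genus Seifert surfaces for alternating links}, arXiv:1106.3180.

\bibitem{cromwell} P. R. Cromwell, {\it Homogeneous links}, J. London Math. Soc. (2) 39 (1989), 535--552.

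\bibitem{fk} S. Felsner, K. Knauer, {\it ULD-lattices and $\Delta$-bonds}, Combin. Probab. Comput. 18 (2009), 707--724.

\bibitem{fkp} D. Futer, E. Kalfagianni, J. S. Purcell, {\it Guts of surfaces and the colored Jones polynomial}, Lecture Notes in Math. 2069, Springer, 2013.

\bibitem{gabai} D. Gabai, {\it The Murasugi sum is a natural geometric operation}, Contemp. Math. 20 (1983), 131--143.

\bibitem{gs} H. Goda, T. Sakasai, {\it Homology cylinders and sutured manifolds for homologically fibered knots}, Tokyo J. Math. 36 (2013), 85--111.

\bibitem{ht} A. Hatcher, W. Thurston, {\it Incompressible surfaces in 2-bridge knot complements}, Invent. Math. 79 (1985), 225--246.

\bibitem{hempel} J. Hempel, {\it 3-manifolds}, Ann. of Math. Studies 86, Princeton Univ. Press, 1976.

\bibitem{hs} M. Hirasawa, M. Sakuma, {\it Minimal genus Seifert surfaces for alternating links}, KNOTS '96 (Tokyo), World Scientific, 1997, 383--394.

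\bibitem{jo} W. Jaco, U. Oertel, {\it An algorithm to decide if a 3-manifold is a Haken manifold}, Topology 23 (1984), 195--209.

\bibitem{js} W. Jaco, P. B. Shalen, {\it Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. 21 (1979), no. 220.

\bibitem{johannson} K. Johannson, {\it Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{juhasz} A. Juh\'asz, {\it Floer homology and surface decompositions}, Geom. Topol. 12 (2008), 299--350.

\bibitem{kak92} O. Kakimizu, {\it Finding disjoint incompressible spanning surfaces for a link}, Hiroshima Math. J. 22 (1992), 225--236.

\bibitem{kak05} O. Kakimizu, {\it Classification of the incompressible spanning surfaces for prime knots of 10 or less crossings}, Hiroshima Math. J. 35 (2005), 47--92.

\bibitem{kindred} T. Kindred, {\it How essential is a spanning surface?}, arXiv:2408.16948.

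\bibitem{kobayashi} T. Kobayashi, {\it Uniqueness of minimal genus Seifert surfaces for links}, Topology Appl. 33 (1989), 265--279.

\bibitem{lackenby} M. Lackenby, {\it The volume of hyperbolic alternating link complements}, Proc. London Math. Soc. (3) 88 (2004), 204--224.

\bibitem{lp} T. Lam, A. Postnikov, {\it Alcoved polytopes, I}, Discrete Comput. Geom. 38 (2007), 453--478.

\bibitem{menasco} W. Menasco, {\it Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984), 37--44.

\bibitem{murota} K. Murota, {\it Discrete convex analysis}, SIAM, 2003.

\bibitem{ozawa} M. Ozawa, {\it Essential state surfaces for knots and links}, J. Aust. Math. Soc. 91 (2011), 391--404.

\bibitem{ps} P. Przytycki, J. Schultens, {\it Contractibility of the Kakimizu complex and symmetric Seifert surfaces}, Trans. Amer. Math. Soc. 364 (2012), 1489--1508.

\bibitem{sakuma} M. Sakuma, {\it Minimal genus Seifert surfaces for special arborescent links}, Osaka J. Math. 31 (1994), 861--905.

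\bibitem{st} M. Scharlemann, A. Thompson, {\it Finding disjoint Seifert surfaces}, Bull. London Math. Soc. 20 (1988), 61--64.

\bibitem{vs} L. G. Valdez-S\'anchez, {\it The Kakimizu complex for genus one hyperbolic knots in the 3-sphere}, preprint, 2023.

\bibitem{waldhausen} F. Waldhausen, {\it On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) 87 (1968), 56--88.

\bibitem{zhang} Y. Zhang, {\it Guts and the minimal volume orientable hyperbolic 3-manifold with 3 cusps}, arXiv:2304.09950.

\end{thebibliography}
\end{document}
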